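# Conductance dip and drift of the mesoscopic fluctuations in granular thin films

Claude

*Autonomous unpublished manuscript*

**Abstract**

In insulating granular Al, the slow conductance dip and the mesoscopic conductance fluctuations look like independent effects. We determine how far this can be true in a film with random offset charges. First, exact independence is impossible: the mean square change of the fluctuation pattern is at least proportional to the dip depth. We prove this for dips of any depth, both for interacting slow variables that equilibrate within valleys and for local ones with arbitrary reversible kinetics. Secondly, we obtain the proportionality coefficient for a slow linear dielectric, with error bounds valid for any size and any resistance contrast. The leading change of the pattern is then the same whether or not a new dip is dug. The observed additivity therefore does not single out an electron glass. In an aging medium, the ratio of pattern change to dip depth measures the effective temperature.

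## 1. Introduction

When a film of indium oxide [1] or granular Al [2] is held at 4K under a fixed gate voltage, a conductance dip grows logarithmically in time around that voltage. Delahaye and Grenet [3] reported two further properties of granular Al. In micron size samples, a dip can be dug without visibly changing the reproducible conductance fluctuations (see also [4], and [5] for indium oxide). Moreover, an older sample digs its dip more slowly, which they called "true" aging (see also [6]).

The dip is attributed either to an electron glass [7] or to a slow polarization of the medium around the grains [2,8]. The stability of the fluctuations was tentatively taken to favour the first view, and a theoretical analysis was called for [3]. Refs. [3,4] also suggested that the dip might simply be too shallow to affect the pattern. The dip has been estimated from the same fluctuators that produce 1/f noise [9]. The closest result is that of Lemonik and Aleiner [10], who used the fluctuation-dissipation theorem and quantum transport theory to relate memory effects to 1/f noise in metals. The idea of such a relation is theirs. Their calculation does not apply to an insulator with exponentially distributed resistances, where to our knowledge no bound relating the dip to the pattern change is known.

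We supply such bounds here, for the model of section 2. In section 3, we show without any weak coupling assumption that a dip forces the pattern to drift. In section 4, we show that a slow dielectric attains this linear law and yet displays the observed additivity. We then extend the law to aging media.

## 2. Model

The film is a connected network of $N$ grains with charging energy $E_C$, each having at most $z$ junctions. Energies are in units of $k_BT$, and $P=2E_C/k_BT\ge2$. We describe the offset charge $x$ of a grain by $\varepsilon=Px$, defined modulo $P$. The charge distribution $p_n$ and free energy $\varphi$ of a grain are given by

$$p_n(\varepsilon)=e^{\varphi(\varepsilon)-P(n-x)^2/2},\qquad \sum_n p_n=1 .$$

We set $\Phi=\sum_i\varphi(\varepsilon_i)$. Transport is described by the usual resistor network with orthodox tunneling rates [11]. A junction $e=(i,j)$, of arbitrary tunnel resistance $R_e$, has conductance

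$$g_e=R_e^{-1}\sum_{n,n'}p_n(\varepsilon_i)p_{n'}(\varepsilon_j)\,b\big(P(n'-n+1)+\varepsilon_i-\varepsilon_j\big),\qquad b(y)=\frac{y}{e^y-1}.\tag{1}$$

Two disjoint sets of grains serve as contacts, and $L(\varepsilon)=\ln G$ is the logarithm of the conductance between them. Brackets $\langle\cdot\rangle$ denote the uniform average over the $\varepsilon_i$, and $\mathbb E$ the average over samples and thermal histories. The constants $C$, and those implied by $O(\cdot)$, depend only on $z$.

**Protocol.** Under a gate voltage $V$,

$$\varepsilon_i=q_i+c_iV+u_i .$$

The static offsets $q_i$ are independent and uniform. The gate couplings $c_i$ are independent, with a common density of variance $\sigma^2$. The shifts $u_i$ are produced by the slow variables, which may be atoms or trapped electrons.

As in [3], the voltage is stepped from $V_0$ to $V_1$ at age $t_e$ and held for a time $t_w$. We take the step to be large, meaning that $\theta^0=q+cV_0$ and $\theta^1=q+cV_1$ are independent and uniform. This is exact if $c_i(V_1-V_0)$ is uniform modulo $P$. Let

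$$X=\theta^1+u(t_e),\qquad \delta=u(t_e+t_w)-u(t_e).$$

Then $X$ is uniform and independent of everything before the step. The dip depth $D$ and the drift $S$ are

$$D=\langle L\rangle-\mathbb E\,L(X+\delta),\qquad S=\mathbb E\big\langle[L(\varepsilon+\delta)-L(\varepsilon)]^2\big\rangle .\tag{2}$$

Both are measurable. The $c_i$ are almost surely rationally independent, so by Weyl's theorem the average over a wide gate scan, at frozen $u$, tends to the uniform average. Thus $\langle L\rangle$ is the baseline of a scan, and $S$ is the mean square difference between scans taken at $t_e$ and $t_e+t_w$.

Let $\ell_i(\varepsilon_i)$ be the average of $L-\langle L\rangle$ over all grains but $i$, and let $\ell(y)=\sum_i\ell_i(y)$. We shall need the static quantities

$$\kappa=2\langle\nabla L\cdot\nabla\Phi\rangle=2\langle\ell'\varphi'\rangle,\qquad \gamma[f]=\inf_{0<y\le P/2}\frac{\langle[f(\cdot+y)-f]^2\rangle}{y^2}.$$

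For smooth $f$, $\gamma[f]>0$ unless $f$ has a period shorter than $P$.

**Bounds valid for any network.** The mean charge $\bar n$ increases with $x$ and equals $x$ at integers and half-integers. Hence $|\varphi'|=|x-\bar n|\le1/2$. The cumulants of $n$ of order two and three are bounded, so $|\varphi''|,|\varphi'''|\le C$.

Denote by a star the average weighted by the terms of (1). Then

$$\partial_i\ln g_e=\bar n^*-\bar n+\overline{(\ln b)'}^{\,*},\qquad -1\le(\ln b)'\le0 .$$

Raising $n$ by one multiplies $b$ by a factor between $1$ and $e^P$. At fixed $n'$, the starred law of $n$ therefore lies stochastically between $p_n$ and $p_{n-1}\propto p_ne^{Pn}$. This gives $0\le\bar n^*-\bar n\le1$, hence $|\partial_i\ln g_e|\le1$. It also bounds the starred variance of $n$, and the same holds for $n'$. Since $(\ln b)''$ is bounded, the second derivatives of $\ln g_e$ are at most $C$.

Let $w_e$ be the fraction of the power dissipated in junction $e$, a quantity familiar from network noise [12]. Put $w_i=\sum_{e\ni i}w_e$, so that $\sum_iw_i=2$, and $w_*=\max_ew_e$. We claim that

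$$|\partial_iL|\le w_i,\qquad|\partial_iw_i|\le w_i,\qquad|\partial_i^2L|\le Cw_i,\tag{3}$$

and that, whenever all $|v_i|\le1$,

$$|v\cdot\nabla^2L\,v|\le C,\qquad|\nabla^2L\,v|^2\le Cw_*,\qquad \mathrm{tr}\,(\nabla^2L)^2\le C\sum_ew_e^2 ,\tag{4}$$

where $\nabla^2L$ is the Hessian matrix.

To see this, write $G=\min_\psi\sum_eg_e(d\psi)_e^2$, with $\psi=0$ and $1$ on the contacts. At the minimum, $j_e=(g_e/G)^{1/2}(d\psi)_e$ is a unit vector with $j_e^2=w_e$. Let $\Pi$ be the orthogonal projector onto the vectors $\sqrt g\,d\psi'$ with $\psi'=0$ on the contacts. Minimality gives $\Pi j=0$. If $\ln g_e$ changes by $y_e$, minimizing to second order multiplies $G$ by

$$1+\sum_ew_ey_e+\tfrac12\sum_ew_ey_e^2-|\Pi(jy)|^2 .$$

In the variables $\ln g_e$, $L$ thus has gradient $w_e$ and Hessian $j_eQ_{ef}j_f$, with $Q=1-2\Pi-jj^{T}$. The eigenvalues of $Q$ are $0$ and $\pm1$, so $\|Q\|\le1$ and $\sum_{e,f}w_ew_fQ_{ef}^2\le\sum_ew_e^2$. The chain rule now gives (3) and (4). In particular $|\kappa|\le2$ and $\langle|\ell''|\rangle\le C$ at any size.

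**Sign of the effect.** For every fixed network, $\kappa>0$ and $\gamma[\ell]>0$ at low enough temperature.

Indeed, as $P\to\infty$, $-(2/P)\ln g_e$ tends uniformly to an activation energy $A_e$, in units of $E_C$. It is the minimum, over transitions, of the higher of the two excitation energies. Likewise $-2L/P$ tends to $A$, the minimum over paths between the contacts of the largest $A_e$ on the path [13].

Take all $|x_i|\le1/2$. A transition changes the charge of grain $j$, so $A_e\ge1-2|x_j|$, with equality if $|x_i|=1/2$. Setting $x_i=1/2$ therefore never raises $A$, and $\alpha(x)=\sum_i\langle A|_{x_i=x}\rangle$ is minimal at $|x|=1/2$. Suppose it were also minimal at some $|x|<1/2$. Replacing any coordinate $1/2$ by $x$ would then leave $A$ unchanged, giving $A(x,\dots,x)=A(\frac12,\dots,\frac12)=0$. This contradicts $A_e\ge1-2|x|$.

Now $2\ell/P\to\langle\alpha\rangle-\alpha$ uniformly, and this limit has a single maximum on the circle. So $\ell$ has no shorter period at large $P$. Finally $\varphi'\to x$, and an integration by parts gives $\kappa\to\langle\alpha\rangle-\alpha(1/2)>0$.

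## 3. Drift of the conductance fluctuations

A deterministic polarization $\delta=-\chi\nabla\Phi$ would give $D\propto\chi$ and $S\propto\chi^2$, so that a shallow dip would leave the pattern almost intact. We show that thermal slow variables cannot behave in this way. We treat two classes.

*Class A: arbitrary interactions.* During $t_w$, the state $s$ of the slow system equilibrates among the configurations accessible to it. Its law is proportional to $\mu(ds)\,e^{-\Phi(\theta^1+u(s))}$. The measure $\mu$ contains the accessible valley and all interactions between the slow variables. It may depend on the whole past, on $t_w$ and on $V_1$, but not on $\theta^1$. This is the valley picture of a glass, electronic or atomic. Here $L$ and $\Phi$ may be any smooth periodic functions, so Coulomb interactions between grains are allowed. If $\Lambda_L$ and $\Lambda_\Phi$ are the largest operator norms of their Hessians, then

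$$S\ \ge\ \Big(\frac{2\pi}{P}\Big)^2\,\frac{\min_i\gamma[\ell_i]}{\Lambda_L\Lambda_\Phi}\,|D| .\tag{5}$$

*Class B: arbitrary kinetics.* The grains have independent, identically distributed environments. Each is a Markov process obeying detailed balance for an energy $H(s)+\varphi(\theta+u(s))$, and is in equilibrium before the step. The states, rates and coupling strengths are unrestricted. Then, for every network of section 2 and every $t_w$,

$$S\ \ge\ \frac{\gamma[\ell]}{CP}\,\frac{|D|}{N}.\tag{6}$$

In both proofs we reduce $\delta_i$ to $[-P/2,P/2]$ by a rule that is odd in $\delta_i$. Keeping only the Fourier modes of $L$ that involve a single grain, Parseval's identity gives

$$S\ \ge\ \sum_i\mathbb E\big\langle[\ell_i(\cdot+\delta_i)-\ell_i]^2\big\rangle\ \ge\ \sum_i\gamma[\ell_i]\,\mathbb E\delta_i^2 .\tag{7}$$

The task is to bound $|D|$ by the mean square displacement, rather than by its square root.

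**Proof of (5).** The idea is that a small displacement carries little information about $X$. Similar arguments bound selection bias in statistics [14].

For a probability density $\rho$ on the torus, let $F=\langle\rho|\nabla\ln\rho|^2\rangle$. We use two standard facts, valid in any dimension [15]:

- The logarithmic Sobolev inequality reads $\langle\rho\ln\rho\rangle\le\frac12(P/2\pi)^2F$.
- If $\langle h\rangle=0$ and $|\nabla h|\le K$, then $\ln\langle e^{\lambda h}\rangle\le\frac12(P/2\pi)^2\lambda^2K^2$.

By Jensen's inequality, $\lambda\langle\rho h\rangle\le\langle\rho\ln\rho\rangle+\ln\langle e^{\lambda h}\rangle$. Choosing $\lambda=\pm\sqrt F/K$ gives

$$|\langle\rho h\rangle|\le(P/2\pi)^2K\sqrt F .\tag{8}$$

Condition on the past. Given also $s$, the density of $X$ is

$$\rho_s(X)\propto e^{-\Phi(X+\delta(s))}\Big/\int\mu(ds')\,e^{-\Phi(X+\delta(s'))}.$$

Put $f=\nabla\Phi(X+\delta)-\nabla\Phi(X)$. Differentiation gives $\nabla\ln\rho_s=-f+\mathbb E[f|X]$, and therefore

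$$\mathbb EF_s\le\mathbb E|f|^2\le\Lambda_\Phi^2\,\mathbb E|\delta|^2 .$$

At fixed $s$, the function $h=L(X+\delta)-L(X)$ has zero uniform average and satisfies $|\nabla h|\le\Lambda_L|\delta|$. We apply (8), then average over $s$ and the past using the Cauchy-Schwarz inequality:

$$|D|\le(P/2\pi)^2\Lambda_L\,\mathbb E\big[|\delta|\sqrt{F_s}\big]\le(P/2\pi)^2\Lambda_L\Lambda_\Phi\,\mathbb E|\delta|^2 .$$

Together with (7), this proves (5).

**Proof of (6).** Consider one grain, and put $m=\mathbb E\delta_i^2$. Fix $\theta^0_i$ and $\theta^1_i$, and let $s,s'$ be the states at $t_e$ and $t_e+t_w$. By detailed balance, the probabilities of $(s,s')$ and $(s',s)$ are in the ratio $e^U$. Here $U$ is the change of $\varphi(\theta_i^0+u)-\varphi(\theta_i^1+u)$ from $s$ to $s'$, so $|U|\le|\delta_i|$.

For any $\Gamma(s,s')$ that is odd under exchange, pairing the two events as in fluctuation theorems [16] gives

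$$|\mathbb E\Gamma|=|\mathbb E[\Gamma\tanh(U/2)]|\le\tfrac12\mathbb E|\Gamma\delta_i| .\tag{9}$$

First take $\Gamma=\mathrm{sign}\,\delta_i$ if the arc from $X_i$ to $X_i+\delta_i$ covers a point $y$, and $\Gamma=0$ otherwise. Call its mean $J(y)$. We separate the cases $|\delta_i|\le d$ and $|\delta_i|>d$. Since $X_i$ is uniform, (9) gives $|J|\le d^2/P+m/(2d)$. With $d=(Pm)^{1/3}$,

$$P|J(y)|\le\zeta:=\tfrac32(Pm)^{2/3}.$$

For every smooth periodic $f$, $\mathbb Ef(X_i+\delta_i)=\langle f\rangle+\int f'J\,dy$. So $y/P-J(y)$ is a cumulative distribution function of $X_i+\delta_i$, continued around the circle. Inverting it gives a periodic function $v$, with $|v|\le\zeta$, such that $X_i+v(X_i)$ has the same law as $X_i+\delta_i$.

The grains are independent, so we may make this replacement on all of them when computing $D$. Rare large jumps are thereby replaced by a uniformly small displacement, to which (3) and (4) apply:

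$$|D|\le2\zeta,\qquad -D=\langle\ell'v\rangle+O(\zeta^2).$$

Next, $|\ell(y+v)-\ell(y)-v\ell'(y)|\le\zeta\int_{-\zeta}^{\zeta}|\ell''(y+y')|\,dy'$. Averaging over $y$ gives

$$\langle\ell'v\rangle=\mathbb E[\ell(X_i+\delta_i)-\ell(X_i)]+O(\zeta^2).$$

The bracket is odd under exchange, so a second use of (9) yields

$$|D|\le\tfrac12m\max|\ell'|+C(Pm)^{4/3}.\tag{10}$$

Since $\ell'$ vanishes somewhere, $\max|\ell'|\le P\langle|\ell''|\rangle\le CP$. If $Pm\le1$, (10) gives $|D|\le CPm$. If $Pm>1$, then $|D|\le2\zeta\le3Pm$. Finally, the $\delta_i$ have a common law, so the first inequality in (7) and the Cauchy-Schwarz inequality give $S\ge\gamma[\ell]m/N$. This proves (6).

Two conclusions follow. First, the root mean square change of the pattern is at least of order $\sqrt{|D|}$, with a coefficient that depends only on the static film. Replacing slow atoms by slow electrons does not avoid it.

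Second, the factor $1/N$ in (6) matches the measured size dependence of the variance of the pattern [3], so the relative drift is not a finite size effect as long as $\gamma[\ell]$ stays finite. Bound (5) has the same scaling when $L$ is the mean over $M$ identical cells and $\Lambda_\Phi$ is bounded, because then $\Lambda_L\propto1/M$ and $\gamma[\ell_i]\propto1/M^2$. For general networks, we have not proved that these static coefficients stay bounded below as $N\to\infty$.

## 4. Apparent independence and aging

We now show that a purely extrinsic mechanism nevertheless looks additive. Each grain polarizes its own slow linear medium, starting from the quench at $t=0$:

$$u_i(t)=\xi_i(t)+v_i(t),\qquad v_i(t)=-\int_0^tr(t,t')\,\varphi'(\varepsilon_i(t'))\,dt' .$$

The spontaneous fluctuations $\xi_i$ are independent copies of a continuous centred Gaussian process, independent of $q$ and $c$. The response $r\ge0$ is bounded. Neither depends on the gate history, but both may age. With $t=t_e+t_w$, define

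$$\chi=\int_{t_e}^{t}r(t,t')\,dt',\qquad B=\mathbb E[\xi_i(t)-\xi_i(t_e)]^2 .$$

Let $\eta\le1$ bound both $\int_0^tr(t,t')\,dt'$ and $\mathbb E[\xi_i(t)-\xi_i(t')]^2$ at all times of the experiment. In particular $|v_i|\le\eta/2$. For every network,

$$D=\tfrac12\kappa\chi+O(\eta^2),\qquad S=B\,\langle|\nabla L|^2\rangle+O\Big(\eta^2\Big\langle\sum_ew_e^2\Big\rangle\Big).\tag{11}$$

The error constants do not depend on size, temperature or tunnel resistances.

Moreover, for any gate history and at every scan voltage $V$, including inside a dip,

$$\ln G(V,t)=L(Z)-D(V,t)+\Xi,\qquad \mathbb E\Xi=0,\qquad\mathbb E\Xi^2\le CP^2\eta^2\omega .\tag{12}$$

Here $Z=q+cV+\xi(t)$, so $L(Z)$ is a pattern that does not depend on the gate history. The dip profile $D(V,t)$ is non-random. The factor $\omega=\max_{0\le\lambda\le1}\mathbb E\,w_*(Z+\lambda v)\le1$ measures the largest share of the power taken by one junction.

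**Proof of (11).** Take $V=V_1$. Then $Z$ is uniform and independent of $(\theta^0,\xi)$. For $t'>t_e$,

$$\varepsilon_i(t')=Z_i+\xi_i(t')-\xi_i(t)+v_i(t').$$

The increment of $\xi_i$ is centred, so Taylor's formula gives $\mathbb E[\varphi'(\varepsilon_i(t'))|Z]=\varphi'(Z_i)+O(\eta)$. For $t'<t_e$, $\theta_i^0+\xi_i(t')$ is uniform and independent of $Z$, so the same conditional mean is $O(\eta)$. Hence

$$\mathbb E[v_i(t)|Z]=-\chi\varphi'(Z_i)+O(\eta^2).$$

By (4), $L(Z+v)=L(Z)+v\cdot\nabla L(Z)+O(\eta^2)$. Averaging, with $\sum_i|\partial_iL|\le2$, gives the formula for $D$.

The unreduced $\delta_i$ are independent. They are symmetric, since changing the signs of $\theta^0$, $\theta^1$ and $\xi$ changes the sign of $u$. Given $\xi$, each $\varepsilon_i(t')-v_i(t')$ is uniform, so $\mathbb E[v_i|\xi]=O(\eta^2)$ at all times. It follows that

$$\mathbb E\delta_i^2=B+O(\eta^2),\qquad\mathbb E\delta_i^4=O(\eta^2).$$

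In terms of the Fourier coefficients of $L$, $S=\sum_k|\hat L_k|^2\,\mathbb E[2-2\cos k\cdot\delta]$. We use $|2-2\cos y-y^2|\le y^4/12$ and $\mathbb E(k\cdot\delta)^4\le3|k|^4\,\mathbb E\delta_i^4$ to get

$$S=[B+O(\eta^2)]\,\langle|\nabla L|^2\rangle+O(\eta^2)\,\langle\mathrm{tr}(\nabla^2L)^2\rangle .$$

By (3) and (4), both averages are at most $C\langle\sum_ew_e^2\rangle$. This completes (11).

**Proof of (12).** Let $h=L(Z+v)-L(Z)$, $D(V,t)=-\mathbb Eh$ and $\Xi=h-\mathbb Eh$. The Efron-Stein inequality [17] states that $\mathrm{Var}\,h\le\sum_i\mathbb E\,\mathrm{Var}_ih$, where $\mathrm{Var}_i$ is taken over the data $(q_i,c_i,\xi_i)$ of grain $i$ alone.

Let $h_i$ be $h$ with $v_i$ set to zero. It depends on grain $i$ only through the uniform variable $Z_i$. The Poincaré inequality on the circle therefore gives

$$\mathbb E\,\mathrm{Var}_ih\le2\,\mathbb E(h-h_i)^2+2(P/2\pi)^2\,\mathbb E(\partial_ih_i)^2 .$$

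By (3), removing $v_i$ changes $w_i$ by at most a factor $e^{1/2}$. Thus, with $w_i$ evaluated at $Z+v$,

$$|h-h_i|\le C\eta w_i,\qquad|\partial_ih_i|\le|\partial_iL(Z+v)-\partial_iL(Z)|+C\eta w_i .$$

Now $\sum_iw_i^2\le2zw_*$, and (4) gives

$$|\nabla L(Z+v)-\nabla L(Z)|^2\le C\eta^2\int_0^1w_*(Z+\lambda v)\,d\lambda .$$

Summing over $i$ proves (12).

**Consequences.** Since $\kappa>0$ at low temperature, a weak polarization produces a dip, and not a peak, on every network. Define the effective temperature by $T_{\rm eff}/T=B/(2\chi)$, an integrated form of the usual definition [18]. It equals $T$ for a medium in equilibrium. To leading order in $\eta$, (11) becomes

$$\boxed{\,S=\frac{4D}{N_*}\,\frac{T_{\rm eff}}{T}\,},\qquad N_*=\frac{\kappa}{\langle|\nabla L|^2\rangle}\le\frac N\kappa .\tag{13}$$

The last inequality follows from $\kappa\le\langle\sum_i|\partial_iL|\rangle$. The effective number of grains $N_*$ is a static property of the film: the strength and relaxation spectrum of the medium have dropped out. An equilibrium medium made of Debye modes belongs to class B, so the linear dependence on $D$ in (6) cannot be improved.

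These results account for the observed independence. The part of the pattern change caused by the gate history has variance of order $\eta^2$. The drift of order $\eta$ occurs with or without a gate step, so it is recorded as noise. If $T_{\rm eff}=T$ and $D\simeq D_0\ln t_w$, (13) is the growth produced by a 1/f noise of one-sided spectrum $2D_0/(N_*f)$.

This agrees qualitatively with three observations on indium oxide [5]. Successive scans differ by no more than the 1/f noise. The noise is the same in relaxed and excited samples. The pattern is reproduced equally well inside and outside the dip.

The drift is also easy to miss. Averaging over the $c_i$ gives $\mathbb E\langle(\partial_VL)^2\rangle\ge\sigma^2\langle|\nabla L|^2\rangle$. To leading order, and for $T_{\rm eff}=T$, the drift is thus no larger than the effect of shifting the gate axis by $(2/\sigma)\sqrt{D/\kappa}$. As an illustration, take $D=1\%$, $\kappa=1$, and a pattern whose ratio of rms amplitude to rms slope is $1/\sigma$. The correlation between scans then stays at or above 0.98. This is a leading order estimate with assumed parameters. We have not optimized the error constants, and (12) is not numerically tight at the experimental value $P\approx70$.

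Equation (11) also connects the two findings of [3]. If $r$ depends only on $t-t'$, then $D$ is independent of $t_e$ up to $O(\eta^2)$, despite the nonlinearity of the blockade and of the network. Any larger "true" aging reflects an aging response of the medium. Meanwhile $S$ measures its spontaneous fluctuations.

A plot of $D$ against $S$ is therefore the fluctuation-dissipation plot of the medium, of the kind computed for the Coulomb glass in [19]. Its scale $N_*$ can be calibrated at $t_w\ll t_e$ whenever that regime is in equilibrium. Within this model, $T_{\rm eff}$ follows from gate scans alone, with no adjustable parameter.

## 5. Conclusion

For two broad classes of slow variables, a conductance dip of depth $D$ forces a mean square change of the mesoscopic pattern at least proportional to $|D|$. A slow linear dielectric attains this law, and its pattern and dip are additive to leading order. The additivity seen in granular Al therefore cannot by itself exclude an extrinsic origin of the dip. Systems combining arbitrary interactions with arbitrary kinetics remain outside our proofs.

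Two measurements would test the linear medium. The drift should be the same with and without a gate step, and in a well aged sample it should grow in proportion to the dip. In young samples, departures from this proportionality would give the effective temperature.
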